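# Global stability threshold of large networks in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability threshold (ST) is the distance from a stable regime to the border of its attraction basin. For large networks, existing methods give local minima of this distance or one-sided bounds on it. We show that the global ST of a steady state can be found to any fixed accuracy $\varepsilon$ in a time linear in the network size. The algorithm is deterministic and needs no smoothness of the border. The result holds for nondegenerate potential networks, including coupled pendula, and for networks of quadratic elements, with any topology of bounded nodal strength. In these networks the most dangerous perturbation is exponentially localized. For $N$ quadratic elements we also prove that the basin stability obeys $(1-S_B)^{2/N}=1-\sigma^2/q^2+o(1)$ at every amplitude $q$ above the threshold $\sigma$. Finally, the dependence of the running time on $\varepsilon$ has the optimal form if the Exponential Time Hypothesis holds.

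## Introduction

A power grid or an ecosystem may be linearly stable and still collapse after one large disturbance. Whether it recovers is decided by the attraction basin $\mathcal B$ of its operating regime. Basin stability [1] describes this set by the probability of recovery from a random perturbation. Klinshov, Nekorkin and Kurths [2] proposed a worst-case measure, the stability threshold. For a steady state $O$ placed at the origin it equals

$$\sigma=\min\{\|x\| : x\notin\mathcal B\}.$$

We call perturbations outside $\mathcal B$ unsafe. The minimizer is also known as the minimal seed [3] or the minimal fatal shock [4].

The ST guarantees safety only if the minimum is global. The algorithm of [2] descends along a smooth border to local minima. The risk of missing a better one is estimated there from the heuristic scaling

$$1-S_B\sim(q-\sigma)^{(N-1)/2}\tag{1}$$

of the basin stability at amplitudes $q$ slightly above $\sigma$.

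Other methods also lack a global guarantee at polynomial cost. The searches of [3,4] are local. Convergence of a sensitivity-based search has been proved when the nominal point is close to the border [5]. Sampling [6] bounds $\sigma$ from above, and distributed Lyapunov functions [7] bound it from below. Sparse convex relaxations either come without a convergence proof [8] or require autonomous subsystems [9]. Some structural assumption is unavoidable, since for cubic vector fields it is NP-hard to decide whether a ball lies in a basin [10].

In this paper we give an algorithm for the global ST with a two-sided error bound and a cost linear in the network size. To our knowledge, no polynomial bound was known for the networks treated here. The main step is a bound on the recovery time that does not depend on the number of nodes. It also proves, for these networks, the kind of localization observed numerically in [2–4].

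Sec. 1 describes the algorithm. Secs. 2 and 3 prove the recovery bound for networks of pendula and of quadratic elements, the two model systems of [2]. Sec. 4 derives a large-$N$ counterpart of (1) for all amplitudes. Sec. 5 gives a lower bound on the cost, and Sec. 6 discusses the results.

## 1. Localization and quantification of stability threshold

Consider a flow $\dot x=F(x)$ or a map $x(t+1)=F(x(t))$ on a network with $N$ nodes and $E$ links:

$$F_i(x)=f_i(x_i)+\sum_{j\ne i} c_{ij}\,g_{ij}(x_i,x_j),\qquad x_i\in\mathbb R^d .$$

The matrix $G=(c_{ij})$ is symmetric and nonnegative, with row sums at most one. The coupling strength is absorbed in $g_{ij}$, which may differ from $g_{ji}$. Since $F(0)=0$, we may take $f_i(0)=g_{ij}(0,0)=0$. We write $\|x\|$ for the Euclidean norm and $\|x\|_\infty=\max_i|x_i|$. The vector $x|_S$ equals $x$ on the node set $S$ and zero elsewhere.

We make three assumptions, with $L,K,Q\ge1$ and $\gamma>0$.

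- **(A1)** The functions $f_i$, $g_{ij}$ and their first derivatives are $L$-Lipschitz in each argument.
- **(A2)** The evolution operator linearized at $O$ has norm at most $Ke^{-\gamma t}$.
- **(A3)** $\sigma\le Q$.

Define the small amplitudes

$$r=\frac{e^{-\gamma/2}-e^{-\gamma}}{20KLe^{3L}},\qquad r_0=\frac rK .$$

The recovery bound, to be proved in Secs. 2 and 3, is the following property.

- **(R)** If $0<\varepsilon\le1/2$ and $\|x(0)\|\le\sigma-\varepsilon$, then $\|x(t)\|_\infty\le r$ for all $t\ge\Lambda\ln(1/\varepsilon)$.

Below, $C$ and $c$ denote positive constants that depend only on $d$ and the constants in the stated assumptions. They never depend on $N$ or on the topology. An operation is an arithmetic step or one evaluation of $f_i$ or $g_{ij}$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) For each integer $T\ge1$, the algorithm below returns a number $s_T\le\sigma$ in at most $(N+E)\exp(e^{CT})$ operations. Moreover, $s_T\to\sigma$ as $T\to\infty$.*

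*(b) If (R) holds and $T=\lceil\Lambda\ln(1/\varepsilon)\rceil$, then $\sigma-\varepsilon<s_T\le\sigma$, and the cost is at most $(N+E)\exp(\varepsilon^{-C})$.*

*(c) If (R) holds, then for every unsafe $x^*$ of norm $\sigma$ there is a node $i$ such that*

$$\sum_{j:\ \mathrm{dist}(i,j)\ge n}|x_j^*|^2\le Ce^{-cn}\quad\text{for all }n,$$

*where* dist *is the graph distance. Also, for every $k\ge1$, some $k$ nodes carry all but $Ck^{-c}$ of $\|x^*\|^2$.*

The use of a finite observation time follows the idea of interval stability [11].

We first record two consequences of (A1). With $M=L(2I+G)$, we have $|F_i(x)-F_i(y)|\le\sum_jM_{ij}|x_j-y_j|$. Since $M$ has norm at most $3L$ in both norms, trajectories separate by at most a factor $e^{3Lt}$ in either. Bounding the blocks of the Jacobian in the same way gives

$$\|DF(x)-DF(y)\|\le5L\|x-y\|_\infty .\tag{2}$$

The first lemma shows that an unsafe perturbation can be recognized by watching one node. Put

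$$T'=T+\left\lceil\tfrac2\gamma\big(3LT+\ln(KQ/r_0)\big)\right\rceil\le CT .$$

**Lemma 1.** *If $\|x(0)\|\le r_0$, then $\|x(t)\|\le re^{-\gamma t/2}$, so $\sigma>r_0$. If $x(0)$ is unsafe and $\|x(0)\|\le Q$, then $|x_i(t)|>4r$ for some node $i$ and some integer $t\in[T,T']$.*

*Proof.* Suppose $\|x(t)\|_\infty\le4r$ at all integers $t_0\le t<t_1$. For a flow, $\|x(t)\|_\infty\le4re^{3L}$ then holds on all of $[t_0,t_1]$. By (2), the nonlinear part of $F$ has norm at most $\ell\|x\|$, where $\ell=20Lre^{3L}$.

Variation of constants and Gronwall's inequality bound $\|x(t)\|/\|x(t_0)\|$ by $Ke^{(K\ell-\gamma)(t-t_0)}$ for a flow, and by $K(e^{-\gamma}+K\ell)^{t-t_0}$ for a map. Since $K\ell=e^{-\gamma/2}-e^{-\gamma}\le\gamma/2$, both cases give

$$\|x(t)\|\le Ke^{-\gamma(t-t_0)/2}\|x(t_0)\|,\qquad t_0\le t\le t_1 .$$

The first claim follows by induction on $t_1$. If the second failed, then $\|x(T)\|\le Qe^{3LT}$ would give $\|x(T')\|\le r_0$, so $x(0)$ would be safe. ∎

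Next we show that one node is influenced by only a bounded number of others. The estimate is of Lieb–Robinson type [12], and related locality ideas are used in network control [13]. We measure influence by the Katz matrix [14]

$$W=\sum_{n\ge0}(G/2)^n .$$

It is symmetric, its row sums are at most 2, and $W_{ij}\le2^{1-\mathrm{dist}(i,j)}$. The subnetwork $S$ is the system in which all nodes outside $S$ are held at zero. Put $\delta=\big(re^{-4LT'}/6Q\big)^2$, so that $e^{-CT}\le\delta<1$.

**Lemma 2.** *Let $S\supset\{j:W_{ij}\ge\delta\}$ and $\|x(0)\|\le Q$. Let $y(t)$ be the trajectory of the subnetwork $S$ from $x(0)|_S$. Then $|x_i(t)-y_i(t)|\le r$ for $t\le T'$.*

*Proof.* Split the vector with entries $|x_j-y_j|$ into its part $p$ on $S$ and its part $z$ outside $S$. Then $p(0)=0$ and $\|z\|\le\|x\|$. Iterating the Lipschitz bound gives, entrywise,

$$p(t)\le\int_0^te^{(t-s)M}Mz(s)\,ds\qquad\text{or}\qquad p(t)\le\sum_{s<t}M^{t-s}z(s)$$

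for a flow or a map, respectively. From $G^n\le2^nW$ we get $M^n\le(4L)^nW$. By the Cauchy–Schwarz inequality,

$$(Wz)_i\le\Big(\sum_{j\notin S}W_{ij}^2\Big)^{1/2}\|z\|\le\sqrt{2\delta}\,\|x\| .$$

Now use $\|x(s)\|\le Qe^{3Ls}$ for a flow and $\|x(s)\|\le Q(3L)^s$ for a map. In both cases $p_i(t)\le4Q\sqrt{2\delta}\,e^{4Lt}\le r$. Finally, $i\in S$ because $W_{ii}\ge1$. ∎

The algorithm has two stages.

i) Delete the entries of $G$ smaller than $\delta/8$ to obtain $\tilde G$. Compute $\tilde W=\sum_{n\le m}(\tilde G/2)^n$ with $m=\lceil\log_2(4/\delta)\rceil$. Assign to each node $i$ the set $S_i=\{j:\tilde W_{ij}\ge\delta/2\}$.

ii) For each $i$, take the cubic grid of spacing $re^{-3LT'}/(4\sqrt d)$ in the phase space of the subnetwork $S_i$. From each grid point $u$ with $\|u\|\le Q$, run the subnetwork and compute $h_i(u)=\max|y_i(t)|$ over the integers $t\in[T,T']$, to accuracy $r/4$. Mark $u$ if the computed value exceeds $5r/2$. Return the smallest norm $s_T$ of a marked point.

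*Proof of Theorem 1.* The row and column sums of $G$ and $\tilde G$ are at most one, so telescoping bounds the entries of $G^n-\tilde G^n$ by $n\delta/8$. Hence $0\le W_{ij}-\tilde W_{ij}\le\delta/2$, and Lemma 2 applies to $S_i$. Each $S_i$ has at most $4/\delta$ nodes, all within distance $\log_2(4/\delta)$ of $i$. By symmetry, each node belongs to at most $4/\delta$ of these sets.

The degrees of $\tilde G$ are at most $8/\delta$, so one row of $\tilde W$ costs $e^{CT^2}$ operations. Each grid has at most $e^{CT|S_i|}$ points. Each run takes $e^{CT}$ steps, using Euler's method for flows. One step of all the subnetworks together costs at most $C(N+E)/\delta$. This gives the stated cost.

Let $x$ be unsafe with $\|x\|\le Q$. By Lemmas 1 and 2,

$$h_i(x|_{S_i})>3r\quad\text{for some }i.\tag{3}$$

Round the coordinates of $x|_{S_i}$ towards zero to the grid. This does not increase the norm and changes $h_i$ by at most $r/4$, so the rounded point is marked. Taking $\|x\|=\sigma$ gives $s_T\le\sigma$.

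Conversely, a marked point has $h_i(u)>9r/4$. By Lemma 2, its trajectory in the full network has $\|x(t)\|_\infty>r$ at some $t\ge T$. Under (R) this forces $\|u\|>\sigma-\varepsilon$, which proves (b). Without (R), the closed ball of radius $\sigma-\varepsilon$ is still a compact subset of $\mathcal B$. All its points therefore enter the ball of radius $r_0$ within a common finite time. For larger $T$ none of them is marked, which completes (a).

For (c), take $T$ as in (b). By (3), Lemma 2 and (R), every unsafe $x$ with $\|x\|\le Q$ satisfies

$$\big\|x|_{S_i}\big\|>\sigma-\varepsilon\quad\text{for some }i.\tag{4}$$

Thus there is a set $S(\varepsilon)$, of size at most $\varepsilon^{-C}$ and diameter at most $C\ln(1/\varepsilon)$, outside which $x^*$ has squared norm at most $2Q\varepsilon$. This gives the second claim of (c).

For $\varepsilon\le\varepsilon_0=r_0^2/4Q$, the set $S(\varepsilon)$ carries more than half of $\|x^*\|^2$, so it meets $S(\varepsilon_0)$. It therefore lies within distance $C\ln(1/\varepsilon)$ of a fixed node of $S(\varepsilon_0)$. This gives the first claim. ∎

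## 2. Stability threshold of pendulum networks

Our first application is to networks with a potential

$$U(\theta)=\sum_iU_i(\theta_i)+\sum_{i<j}c_{ij}U_{ij}(\theta_i,\theta_j),$$

where $U_i$ and $U_{ij}$ have uniformly bounded second and third derivatives. The dynamics is

$$\dot\theta=-\nabla U\qquad\text{or}\qquad\ddot\theta+\alpha\dot\theta=-\nabla U,\quad\alpha>0.\tag{5}$$

The state $x$ is the deviation of $\theta$, or of $(\theta,\dot\theta)$, from a stable steady state with $\sigma\le Q$. Assumption (A1) holds.

Some nondegeneracy is needed, because the ST jumps at saddle-node bifurcations. For example, $\dot\theta=-\theta(2-\theta)\big((\theta-1)^2+p\big)$ has $\sigma=1$ at $p=0$ and $\sigma=2$ at every $p>0$. We use the strong Morse condition [15], and only along trajectories that start below the threshold.

- **(ND)** At every point visited by a trajectory with $\|x(0)\|<\sigma$, the inequality $\|\nabla U\|\le\mu$ implies that all eigenvalues of the Hessian $U''$ have modulus at least $\mu$.

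**Proposition 1.** *Condition (ND) implies (A2) and (R), with constants depending only on $L,Q,\alpha,\mu$. Moreover, the conclusion of (R) holds for every $x(0)$ of norm less than $\sigma$ whose distance from the unsafe set is at least $\varepsilon$.*

We split a trajectory into sojourns near saddles and flights between them, as is done for gradient descent [16]. Successive sojourn times can grow geometrically [17]. The point here is that their number is bounded independently of $N$, and no transversality of saddle connections is required.

*Proof. Step 1: bounded dissipation.* Let $\|x(0)\|<\sigma$. The initial energy exceeds that of $O$ by at most $CQ^2$, and the trajectory tends to $O$. Hence $\int_0^\infty\|\dot\theta\|^2dt\le C$. In the second-order case, differentiate (5), multiply by $\ddot\theta$ and integrate:

$$\alpha\int_0^t\|\ddot\theta\|^2\le\tfrac12\|\ddot\theta(0)\|^2+3L\int_0^t\|\dot\theta\|\,\|\ddot\theta\| .$$

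By Young's inequality $\int_0^\infty\|\ddot\theta\|^2dt\le C$ as well. In both cases, therefore,

$$\int_0^\infty\|F(x(t))\|^2dt\le D\tag{6}$$

with $D$ independent of $N$.

*Step 2: uniform hyperbolicity.* Call a point regular if all eigenvalues of $U''$ there have modulus at least $\mu/2$. At such a point, an orthogonal change of variables splits $J=DF$ into blocks

$$-\lambda\qquad\text{or}\qquad\begin{pmatrix}0&1\\-\lambda&-\alpha\end{pmatrix},\qquad \mu/2\le|\lambda|\le3L .$$

These form a compact family of hyperbolic matrices. So there are constants $K_1\ge1$ and $\beta>0$ such that the stable and unstable projections satisfy

$$\|J^{-1}\|\le K_1,\qquad\|e^{tJ}\Pi_s\|,\ \|e^{-tJ}\Pi_u\|\le K_1e^{-2\beta t}\quad(t\ge0).$$

The point $O$ is regular and stable, which gives (A2).

Fix $\rho>0$ so small that $2K_1\rho\le r_0$, $6K_1^2\rho\le1$ and $40LK_1^2\rho\le\min(\beta,1)$. Near a regular equilibrium $\bar x$, write $F(\bar x+y)=Jy+\phi(y)$. By (2), $\phi$ has Lipschitz constant at most $\min(\beta,1)/4K_1$ on the ball $\|y\|\le2K_1\rho$. In particular, on this ball

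$$\|F(\bar x+y)\|\ge\|y\|/2K_1 .\tag{7}$$

*Step 3: a long sojourn starts near an unsafe point.* Let $\bar x\ne O$ be a regular equilibrium, and let a trajectory $\bar x+y(t)$ satisfy $\|y(t)\|\le\rho$ on $[0,\tau]$. We claim that its initial point lies within $e^{-\beta\tau}$ of an unsafe point.

Put $\Gamma(t)=e^{tJ}\Pi_s$ for $t>0$ and $\Gamma(t)=-e^{tJ}\Pi_u$ for $t<0$. Consider the Lyapunov–Perron equation

$$w(t)=e^{tJ}\Pi_sy(0)+\int_0^\infty\Gamma(t-s)\,\phi(w(s))\,ds .$$

Its right side preserves the set $\sup_t\|w(t)\|\le2K_1\rho$ and contracts it by a factor $1/4$. The fixed point gives a trajectory $\bar x+w(t)$. This trajectory is unsafe, because $\|\bar x\|>r_0\ge2K_1\rho$.

The difference $v=y-w$ has $\Pi_sv(0)=0$, so

$$v(t)=e^{(t-\tau)J}\Pi_uv(\tau)+\int_0^\tau\Gamma(t-s)\big[\phi(y(s))-\phi(w(s))\big]ds .$$

Let $m=\max_{0\le t\le\tau}e^{\beta(\tau-t)}\|v(t)\|$. Since $\|v(\tau)\|\le3K_1\rho$, this identity gives $m\le3K_1^2\rho+m/2$. Hence $m\le1$ and $\|v(0)\|\le e^{-\beta\tau}$, as claimed.

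*Step 4: slow points are near equilibria.* Let $z$ be a point of our trajectory with $\|F(z)\|\le\nu$, where $\nu$ is a small constant. Then $\|\nabla U\|\le\mu$ there, so $\|DF(z)^{-1}\|\le K_1$ by (ND). The map $y\mapsto y-DF(z)^{-1}F(y)$ moves $z$ by at most $K_1\nu$. By (2), for small $\nu$ it is $\tfrac12$-Lipschitz on the ball of radius $2K_1\nu$ about $z$. It therefore has a fixed point in this ball. For small $\nu$, this point is a regular equilibrium within $\rho/2$ of $z$.

*Step 5: counting the time.* Let $t_1$ be the first time at which $\|F\|\le\nu$, and let $\bar x_1$ be the nearby equilibrium. If $\bar x_k=O$, we stop, since Lemma 1 then gives $\|x(t)\|\le r$ for $t\ge t_k$. Otherwise, let $t_k+\tau_k$ be the first later time at which the distance from $\bar x_k$ equals $\rho$. Let $t_{k+1}$ be the first time from then on at which $\|F\|\le\nu$.

Each sojourn crosses a shell of width $\rho/2$, at speed at least $\rho/4K_1$ by (7). It contributes at least $\rho^2/8K_1$ to (6), so there are at most $8K_1D/\rho^2$ sojourns. By (6) again, each flight lasts at most $D/\nu^2$.

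Now carry the unsafe point of Step 3 backwards from time $t_k$ to time zero. It remains unsafe, so $\varepsilon\le e^{3Lt_k-\beta\tau_k}$. Therefore

$$t_1\le\frac D{\nu^2},\qquad t_{k+1}\le\Big(1+\frac{3L}\beta\Big)t_k+\frac{\ln(1/\varepsilon)}\beta+\frac D{\nu^2}.$$

The recursion stops after a bounded number of steps, hence at a time not exceeding $\Lambda\ln(1/\varepsilon)$. ∎

Applying the proposition to $\lambda u$ with $\lambda\uparrow1$ shows that the smallest marked point $u$ lies within $\varepsilon$ of the basin border. So the algorithm also locates a nearly optimal perturbation.

The basic example is a network of forced pendula, which models generators connected to one another and to a rigid grid:

$$\ddot\theta_i+\alpha\dot\theta_i=P_i-\sin\theta_i+\kappa\sum_jc_{ij}\sin(\theta_j-\theta_i).$$

Treating the angles as real numbers does not change the ST. Indeed, the basin on the cylinder lifts to a disjoint union of open translates of $\mathcal B$, and a ball about $O$ lies in this union only if it lies in $\mathcal B$. Shifting one angle by $2\pi$ gives another equilibrium, so (A3) holds with $Q=2\pi$.

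Condition (ND) holds with the same $\mu$ for all sizes and topologies if

$$|P_i|\le P,\qquad(P+\kappa)^2+4\kappa^2<1 .\tag{8}$$

To see this, note that $\|\nabla U\|\le\mu$ gives $|\sin\theta_i|\le P+\kappa+\mu$. For small $\mu$ this implies $|\cos\theta_i|\ge2\kappa+\mu$, while the coupling part of $U''$ has norm at most $2\kappa$. For $P=0.1$, condition (8) covers $0\le\kappa\le0.42$ and any friction.

At arbitrary coupling, Sard's theorem and compactness of the torus give (ND) for almost all loads $(P_i)$. In that case $\mu$ may depend on the network, and $1/\mu$ acts as a condition number.

## 3. Stability threshold of networks of quadratic elements

The second application is the network of maps studied in [2], with the quadratic coefficient scaled to one:

$$x_i(t+1)=ax_i+x_i^2+\kappa\sum_jc_{ij}(x_j-x_i),\qquad0<a<1 .$$

Write its linear part as $Ax$, and understand products, absolute values and inequalities entrywise. We treat this map together with its continuous-time version:

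$$x(t+1)=Ax+x^2\quad(0\le\kappa\le a),\qquad\dot x=(A-I)x+x^2\quad(\text{any }\kappa\ge0).\tag{9}$$

The linear propagators $A^t$ and $e^{t(A-I)}$ are symmetric and nonnegative, with row sums at most $e^{-(1-a)t}$. Thus (A2) holds with $K=1$ and $\gamma=1-a$, and $r\le(1-a)/8$.

Both systems preserve nonnegativity and the order between nonnegative states. If one node starts at $1+\kappa$ and the others at zero, that node never decreases. So (A3) holds with any $Q\ge1+\kappa$.

To obtain (A1), put $H=2$ for the map and $H=Q+1+2\kappa$ for the flow. Replace $x_i^2$ by its tangent lines for $|x_i|>H+1$. With or without this change, a trajectory that reaches $\|x\|_\infty\ge H$ escapes to infinity:

- For the map, each further step multiplies $\|x\|_\infty$ by at least $2-a$.
- For the flow, we only use initial states with all coordinates at least $-Q$. This bound persists, and then $x_i\ge H$ implies $\dot x_i\ge Qx_i$.

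Hence the change does not alter the fate of any perturbation considered.

**Proposition 2.** *The networks (9) satisfy (R), with $\Lambda$ depending only on $a,\kappa,Q$.*

No nondegeneracy assumption is needed here. The reason is that a perturbation which recovers slowly becomes unsafe when slightly amplified.

**Lemma 3.** *Let $w(t)$ and $y(t)$ start at $u\ge0$ and $(1+\varepsilon)u$, where $0<\varepsilon\le1/2$. There is a constant $\Lambda_0$ such that, if $\|w(t)\|_\infty\ge r$ at some $t\ge\Lambda_0\ln(1/\varepsilon)$, then $\|y(s)\|_\infty>H+1$ at some $s\le t$.*

*Proof.* Consider first the map. Suppose that $y\le H+1$ up to time $t$, so that also $0\le w\le H+1$. Define $v(0)=u$ and $v(s+1)=Av+2wv$.

The differences $v-w$ and $y-w-\varepsilon v$ start at zero. They obey the same linear equation as $v$, with the nonnegative sources $w^2$ and $(y-w)^2$, respectively. Hence $w\le v$ and $\varepsilon v\le y$.

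Fix an integer $k$ with $(H+1)e^{-(1-a)k}\le r/8$. We show by induction on $m$ that

$$w_i(s)\ge r\ \text{ and }\ mk\le s\le t\quad\Longrightarrow\quad v_i(s)\ge(3/2)^mw_i(s).$$

The case $m=0$ is $w\le v$. For $s\ge(m+1)k$, we have

$$w(s)=A^kw(s-k)+\sum_{l=1}^kA^{l-1}w^2(s-l),\qquad v(s)\ge2\sum_{l=1}^kA^{l-1}(wv)(s-l).$$

In the formula for $w_i(s)$, the first term is at most $r/8$. The summands with $w_j(s-l)<r$ contribute at most $r^2/(1-a)\le r/8$. The remaining summands therefore contribute at least $\tfrac34w_i(s)$, and the induction hypothesis applies to each of them. This gives $v_i(s)\ge2\cdot(3/2)^m\cdot\tfrac34w_i(s)$, which completes the induction.

Thus $\|w(t)\|_\infty\ge r$ implies $\varepsilon r(3/2)^{\lfloor t/k\rfloor}\le H+1$. For a suitable $\Lambda_0$ this forces $t<\Lambda_0\ln(1/\varepsilon)$, a contradiction.

For the flow, take $\dot v=(A-I)v+2wv$. Replace $A^k$ by $e^{k(A-I)}$, and the sums by integrals over $0\le l\le k$ with kernel $e^{l(A-I)}$. All the inequalities are unchanged. ∎

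*Proof of Proposition 2.* Let $w(t)$ start at $u=|x(0)|$. Then $|x(t)|\le w(t)$. For the map this follows from $|Ax|\le A|x|$. For the flow, the comparison principle gives $x(t)\le w(t)$ and $x(t)\ge e^{t(A-I)}x(0)\ge-w(t)$.

If $\|u\|\le\sigma-\varepsilon$, then $(1+\varepsilon/Q)u$ has norm less than $\sigma$, so its trajectory never reaches $H$. Lemma 3 gives $\|w(t)\|_\infty<r$ for $t\ge\Lambda_0\ln(Q/\varepsilon)$. Thus (R) holds with $\Lambda=\Lambda_0(1+\log_2Q)$. ∎

The same argument shows that, for the smallest marked point $u$, the perturbation $(1+\varepsilon/Q)|u|$ is unsafe. Its norm is at most $\sigma+\varepsilon$.

## 4. Stability threshold and basin stability

Let $S_B(q)$ be the probability that a perturbation chosen uniformly on the sphere $\|x\|=q$ is safe. The scaling (1) comes from a quadratic approximation of the border near one point, so it concerns $q$ close to $\sigma$. Localization lets us treat all amplitudes in large networks.

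**Theorem 2.** *Under (A1)–(A3) and (R), for $\sigma\le q\le Q$,*

$$(1-S_B(q))^{2/(dN)}\le1-\frac{\sigma^2}{q^2}+CN^{-c}.$$

*For the networks (9), where $Q$ may be any constant not less than $1+\kappa$, the bound is sharp:*

$$\left|(1-S_B(q))^{2/N}-\Big(1-\frac{\sigma^2}{q^2}\Big)\right|\le CN^{-c}.\tag{10}$$

*Proof.* We may assume that $N$ is large. Put $n=dN$ and $\varepsilon=N^{-c}$, with $c$ so small that $d|S_i|\le\sqrt N$ for all $i$.

On the unit sphere in $\mathbb R^n$, a given set of $k$ coordinates has a density proportional to $(1-\|u\|^2)^{(n-k-2)/2}$ on the unit ball of $\mathbb R^k$. The normalizing factor is at most $(n/2\pi)^{k/2}$, and the ball has volume at most $2^k$. By (4) and a union bound over $i$,

$$1-S_B\le N\,n^{\sqrt N/2}\,Y^{(n-\sqrt N-2)/2},\qquad Y=1-\frac{(\sigma-\varepsilon)^2}{q^2}.$$

Raise this to the power $2/n$. The upper bound follows from $q>r_0$ and the inequality $Y^{1-p}\le Y+p$ for $0\le p\le1$.

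For the lower bound, let $x^*$ be unsafe with norm $\sigma$. By the comparison in Sec. 3, $|x^*|$ is also unsafe. By Lemmas 1 and 3, the trajectory of $y=(1+\varepsilon)|x^*|$ exceeds $H+1$ by the time $T'\le C\ln(1/\varepsilon)$. Put $\eta=\min(\varepsilon,e^{-3LT'})\ge\varepsilon^C$. Every point of the sphere with $\|x-y\|_\infty\le\eta$ then reaches $H$ and is unsafe.

If $q\le\|y\|+\eta$, then $1-\sigma^2/q^2\le C\varepsilon$ and there is nothing to prove. Otherwise write

$$x=\lambda\,y/\|y\|+\sqrt{q^2-\lambda^2}\,z,$$

where $z$ is a uniform unit vector orthogonal to $y$ and independent of $\lambda$. The point $x$ is unsafe if $0\le\lambda-\|y\|\le\eta/2$ and $\|z\|_\infty\le\eta/2Q$.

The mean of $\sum_jz_j^4$ is at most $4/N$. By Markov's inequality, the condition on $z$ fails with probability at most $64Q^4/(N\eta^4)$, which is below $1/2$ for small $c$. The density of $\lambda/q$ is at least $\tfrac12(1-\lambda^2/q^2)^{(N-3)/2}$. Therefore

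$$1-S_B\ge\frac\eta{8q}\left(1-\frac{(\|y\|+\eta)^2}{q^2}\right)^{N/2}.$$

Raising this to the power $2/N$ gives (10). ∎

Thus for the networks (9), the single number $\sigma$ determines the exponential rate of the failure probability at every amplitude. Near $q=\sigma$ this rate agrees with (1). The upper bound also shows that uniform sampling at any fixed amplitude needs exponentially many trials to find even one unsafe point.

## 5. Stability threshold and computational complexity

The factor $\exp(\varepsilon^{-C})$ in Theorem 1 is large, but its form cannot be improved for the class of Sec. 2 under a standard assumption. The Exponential Time Hypothesis (ETH) implies that one cannot decide in time $2^{o(n)}$ whether a graph on $n$ vertices has an independent set of a given size [18].

**Theorem 3.** *There are absolute constants $L$ and $\mu$ with the following property. For gradient networks satisfying (A1), (ND) and $\sigma\le1$, finding $\sigma$ to accuracy $\varepsilon=N^{-C}$ is NP-hard. Under ETH, for some $c>0$, no algorithm achieves accuracy $\varepsilon$ in time $N^{O(1)}\exp(\varepsilon^{-c})$.*

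In contrast to [10], these instances have fixed bounds on the linear stability, the nodal strength and the degeneracy. The construction holds a trajectory near a saddle until a very weak quartic signal decides its fate.

*Proof. Step 1: the quartic form.* Take a graph on $n$ vertices with independence number $k_0$, and an integer $2\le k\le n$. By the Motzkin–Straus theorem [19], the minimum of $\sum_iy_i^4+2\sum_{\text{edges}}y_i^2y_j^2$ on the unit sphere is $1/k_0$. Define

$$P_0(y)=\frac{\|y\|^4}{k-1/2}-\sum_iy_i^4-2\sum_{\text{edges}}y_i^2y_j^2 .$$

Its maximum on the unit sphere is at least $1/2n^2$ if $k_0\ge k$, and at most $-1/2n^2$ otherwise.

Let $By$ list the numbers $(y_i\pm y_j)/n$ for $i<j$, so that $\|By\|\le\|y\|$. Let $V$ be the subspace of vectors $z=(y,By)$. The identity

$$12y_i^2y_j^2=(y_i+y_j)^4+(y_i-y_j)^4-2y_i^4-2y_j^4$$

expresses $P_0$ as a combination of the $z_j^4$ with polynomially bounded rational coefficients. After rescaling, we obtain a form $P(z)=\sum_ja_jz_j^4$ with $\sum_j|a_j|\le1$, and a known number $\Delta=n^{-O(1)}\le1$, such that:

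- if $k_0\ge k$, then $P(\hat z)\ge\Delta$ for some unit vector $\hat z\in V$;
- if $k_0<k$, then $P(z)\le-\Delta\|z\|^4$ on $V$.

Note that $|P(z)|\le\|z\|^4$ and $\|\nabla P(z)\|\le4\|z\|^3$.

Put $Z=(-B,\ I)$ and $\mathcal M=I+2Z^{\mathsf T}Z$. Then $\mathcal M=I$ on $V=\ker Z$. Since $ZZ^{\mathsf T}=I+BB^{\mathsf T}$, the eigenvalues of $\mathcal M$ on $V^\perp$ are at least 3. Its absolute row sums are at most 9.

*Step 2: the network.* Fix two piecewise polynomial $C^3$ functions. The function $b(u)$ is nonincreasing, equals 1 for $u\le1/3$ and vanishes for $u\ge2/3$. The function $\chi(u)$ equals $u$ for $u\le1/4$, equals $1-u$ for $u\ge3/4$, and exceeds $|b'|$ on $(0,1)$. Put $\zeta=\Delta/32$ and $\vartheta=(\zeta/4)^4$. Consider

$$\begin{aligned}\dot u&=\chi(u)-b'(u)\big(\tfrac72s^2-\cos s\big),\\ \dot s&=-7b(u)s+(1-b(u))\sin s-\vartheta P(z),\\ \dot z&=-\mathcal Mz-\vartheta s\nabla P(z).\end{aligned}$$

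This is the gradient flow of

$$U=-\int_0^u\chi+\tfrac72bs^2+(1-b)\cos s+\tfrac12z^{\mathsf T}\mathcal Mz+\vartheta sP(z).$$

It has $N=n^2+2$ nodes, pairwise links and bounded nodal strength. We study the steady state $O=(1,\pi,0)$.

The region $0\le u\le2$, $|s|\le5$, $\|z\|\le1$ contains the unit ball about $O$ and is forward invariant. In it, $\|\vartheta s\nabla P\|\le20\vartheta\|z\|^3$, so $\|z(t)\|\le e^{-t/2}\|z(0)\|$. Cutting off each term of $U$ smoothly, where its arguments leave $[-6,6]$, gives (A1) with an absolute $L$.

The plane $u=0$ is invariant, so $\sigma\le1$. If $u(0)>0$, then $u(t)\to1$.

To check (ND), note that a small gradient forces $z$ to be small. It then forces $(u,s)$ to be near one of $(0,0)$, $(1,0)$, $(1,\pm\pi)$. These are the equilibria of the fixed planar system with $z=0$, and all are nondegenerate. At these points the full Hessian is the direct sum of the planar one and $\mathcal M$. By (2), condition (ND) holds with an absolute $\mu$.

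*Step 3: if $k_0<k$, then $\sigma=1$.* Start in the open unit ball about $O$. Let $p$ and $w$ be the norms of the components of $z$ in $V$ and $V^\perp$. Then $P(z)\le-\Delta p^4+4\|z\|^3w$, which is nonpositive when $w\le\zeta p$.

The right derivative of $X=w-\zeta p/2$ satisfies

$$\dot X\le-3w+\zeta p/2+40\vartheta(p+w)\le-2X,$$

so $X(t)\le e^{-2t}$. Whenever $P(z)>0$, we have $w>\zeta p$ and hence $\|z\|\le4X/\zeta$. Thus $\vartheta P(z(t))\le e^{-8t}$ at all times.

It follows that $\dot s\ge-7s-e^{-8t}$ while $s\ge0$. Since $s(0)>2$, we get $s(t)\ge e^{-7t}$ for all $t$. For large $t$ we have $b=0$, and so $\dot s\ge\sin s-e^{-t}s\ge s/2$ whenever $s\le\pi/2$. Hence $s$ eventually stays in $[\pi/2,5]$, where $\dot s=\sin s+o(1)$. Therefore $s\to\pi$, and the perturbation is safe.

*Step 4: if $k_0\ge k$, then $\sigma\le1-n^{-O(1)}$.* Put $\xi^2=\vartheta\Delta/3000$ and start at $(\xi^2,\pi,\xi\hat z)$. The distance of this point from $O$ is $\sqrt{1-\xi^2+\xi^4}\le1-\xi^2/4$.

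The matrix $\mathcal M-I$ is positive semidefinite and annihilates $\hat z$. Hence

$$\|e^tz(t)-\xi\hat z\|\le20\vartheta\int_0^\infty e^{t'}\|z(t')\|^3dt'\le40\vartheta\xi^3 .$$

This gives $P(z(t))\ge(\Delta-1280\vartheta)\xi^4e^{-4t}\ge\tfrac12\Delta\xi^4e^{-4t}$ for all $t$.

Until the time $t_*=\ln(1/4\xi^2)$, we have $u=\xi^2e^t$ and $\dot s=-7s-\vartheta P$. Therefore

$$e^{7t_*}s(t_*)\le\pi-\frac{\vartheta\Delta\xi^4}6\big(e^{3t_*}-1\big)\le\pi-\frac{\vartheta\Delta}{768\,\xi^2}<0 .$$

At $s=0$ we have $\dot s=-\vartheta P<0$, so $s$ stays negative from then on. The perturbation is unsafe.

Thus knowing $\sigma$ to accuracy $\varepsilon=\xi^2/10=n^{-O(1)}$ decides whether $k_0\ge k$. For small $c$, a running time $N^{O(1)}\exp(\varepsilon^{-c})$ would be $2^{o(n)}$. ∎

## 6. Conclusions and discussion

We have shown that the global stability threshold of a network can be assembled from subnetworks whose size does not grow with $N$. For any network satisfying (A1)–(A3), including those with fractal borders, this gives guaranteed lower bounds that converge to the ST. For nondegenerate potential networks and for the quadratic networks (9), it gives any prescribed accuracy at a cost linear in the network size. The same locality confines the most dangerous perturbation to the neighbourhood of one node and relates the ST to basin stability at all amplitudes.

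The constants are very large, and the algorithm has not been tested numerically. Theorem 3 shows that a steep dependence on the accuracy is unavoidable in general, although special topologies do better. On a lattice of fixed dimension $m$ we have $|S_i|\le C\ln^m(1/\varepsilon)$, and the count in Sec. 1 gives the cost $N\exp\big(C\ln^{m+1}(1/\varepsilon)\big)$.

Several cases remain open. We assumed a steady state whose decay rate is bounded away from zero. This excludes oscillating regimes and grids whose slowest mode becomes arbitrarily slow as $N$ grows. For pendula outside the range (8), the linear cost is conditional on a uniform bound for $\mu$. For the map with $\kappa>a$, where [2] found that negative perturbations can be the most dangerous, we have not proved (R).
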